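\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\nto}{\nrightarrow}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}

\title{Minimal covers in the homomorphism order of countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the density problem for countable graphs, which asks for the gaps in
their homomorphism order. We show that $H$ is a minimal cover of $G$ exactly
when $H$ is equivalent to $G+F$, where $F$ is connected and rayless, $F$ does
not map to $G$, and an explicit companion graph $F^-$ does. The graphs covered
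by a countable core correspond bijectively to its rayless components, and a
connected locally finite graph is a minimal cover only if it is equivalent to a
finite graph. We also show that every finite maximal antichain other than
$\{K_\omega\}$ contains a rayless graph, but need not contain a finite one. The
method adapts the scrambling argument used by Lempp, Miller, Pauly, Soskova and
Valenti in the Weihrauch degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $b<a$ be elements of a partial order. When nothing lies strictly between
them, the pair $(b,a)$ is called a \emph{gap} and $a$ is called a \emph{minimal
cover} of $b$. When $b$ is even the greatest element strictly below $a$, the
minimal cover is called \emph{strong}.

The gaps in the homomorphism order of finite graphs were determined by Welzl
\cite{Welzl}, and those for finite relational structures by Ne\v{s}et\v{r}il
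and Tardif \cite{NT}. The same question for countable graphs is known as the
\emph{density problem for countable graphs} (see Ne\v{s}et\v{r}il and Shelah
\cite{NS}), and to the best of our knowledge it has remained open. The usual
density proofs rule out a homomorphism by making the chromatic number of its
source large, which does not help against an arbitrary countable target. We use
an idea from computability theory instead, and find that the gaps are governed
by the graphs that have no infinite path.

\subsection{Background}

We refer to \cite{HN} for graph homomorphisms. Graphs are undirected and have
no loops. A countable graph may be finite or empty, while connected graphs, and
in particular components, are nonempty. We identify a set of vertices with the
subgraph that it induces.

We write $G\to H$ if there is a homomorphism from $G$ to $H$, and $G\equiv H$
if $G\to H\to G$. We write $G<H$ if $G\to H$ and $H\nto G$. The relation $\to$
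partially orders the equivalence classes of countable graphs, and \emph{covers
and antichains always refer to this order}. It is a distributive lattice. Its
join is the disjoint union $G+H$, its meet is the categorical product $G\times
H$, and its top is the infinite clique $K_\omega$. A connected graph maps to a
disjoint union iff it maps to one of the summands.

A graph is a \emph{core} if all its endomorphisms are injective. This includes
the finite cores, the rigid graphs and $K_\omega$. A \emph{ray} is a one-way
infinite path, not necessarily induced, and a graph without one is
\emph{rayless}. An infinite walk that visits each vertex only finitely often
contains a ray: leave each vertex at its last visit.

Among finite graphs there are only the trivial gaps.

\begin{theorem}[Welzl \cite{Welzl}]
If $G<H$ are finite graphs and $H$ is not bipartite, then $G<X<H$ for some
finite graph $X$.
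\end{theorem}

Among countable graphs there are more, because of universal graphs. Call a
countable graph $D$ a \emph{dual} of $F$ if, for all countable $X$, we have
$X\to D$ iff $F\nto X$.

\begin{theorem}[Cherlin, Shelah and Shi \cite{CSS}]\label{thm:css}
Every finite connected graph has a dual.
\end{theorem}

The passage from duals to gaps is the one in \cite{NT}. If $D$ is a dual of
$F$, then $F\times D<F$, and every countable $X<F$ maps to both factors. So $F$
is a strong minimal cover of $F\times D$.

\begin{corollary}
Every finite connected graph is a strong minimal cover.
\end{corollary}

Ne\v{s}et\v{r}il and Shelah \cite{NS} proved that a countable graph that is not
bipartite and has no infinite clique is incomparable with some countable graph.
This ``partnership theorem'' determines the maximal antichains of size one, and
it implies that $K_\omega$ is not a minimal cover. There are maximal antichains
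of size two, such as the triangle together with its dual. Foniok,
Ne\v{s}et\v{r}il and Tardif \cite{FNT} record the suggestion from \cite{NS}
that such antichains always seem to contain a finite graph.

Our method comes from the Weihrauch degrees, whose minimal covers were
characterized by Lempp, Miller, Pauly, Soskova and Valenti \cite{LMPSV}. Given
problems $h<f$, they \emph{scramble} $f$ by attaching tags to its instances.
Forgetting the tags reduces the scrambled problem to $f$, and the tags are
chosen to defeat all reductions to $h$. If $f$ is a minimal cover of $h$, the
construction must stop, and what it has built by then is a small problem that
joins $h$ to $f$. They exclude further candidates by a counting argument, in
which each of countably many witnesses can serve at most one set
$D\subseteq\N$. We use the first idea in Lemma~\ref{lem:scramble} and the
second in Proposition~\ref{prop:example}.

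\subsection{Our main theorems}

In Definition~\ref{def:minus} we associate a graph $F^-$, possibly uncountable,
with each connected countable graph $F$. A vertex of $F^-$ is a finite graph
with a map to $F$, together with a record of where each attempt to map $F$ back
is to fail.

\begin{theorem}\label{thm:mc}
For countable graphs $G$ and $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is a minimal cover of $G$.
\item $H\equiv G+F$ for a connected countable rayless graph $F$ with
$F\nto G$ and $F^-\to G$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:smc}
For countable graphs $G$ and $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is a strong minimal cover of $G$.
\item $H\equiv F$ and $G\equiv F^-$ for a connected countable rayless
graph $F$.
\end{enumerate}
\end{theorem}

The reduction of a gap to a connected graph is standard \cite{NT}. What is new
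here is that this graph can be taken rayless, and the construction of $F^-$.
For a rayless core, $F^-$ turns out to be countable. This gives a complete
answer whenever the upper graph has a core.

\begin{theorem}\label{thm:core}
Let $H$ be a countable core. Up to equivalence, the graphs of which $H$ is a
minimal cover are exactly the graphs $(H\setminus F)+F^-$, where $F$ is a
rayless component of $H$. These graphs are countable and pairwise inequivalent.
In particular, a connected countable core is a minimal cover iff it is rayless.
\end{theorem}

We also obtain a complete answer for connected locally finite graphs, and with
it a converse to Theorem~\ref{thm:css}.

\begin{corollary}\label{cor:lf}
For a connected locally finite graph $H$, the following are equivalent:
\begin{enumerate}
\item $H$ is a minimal cover.
\item $H$ has a dual.
\item $H$ is equivalent to a finite graph.
\end{enumerate}
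\end{corollary}

\begin{proof}
If (3) holds, then $H$ is equivalent to a component of that finite graph, so
(2) follows from Theorem~\ref{thm:css}. We saw above that (2) implies (1).

Assume (1). Since $H$ is connected, Theorem~\ref{thm:mc} gives a rayless $F$
and homomorphisms $f\colon H\to F$ and $g\colon F\to H$. Let $e=g\circ f$. Fix
a vertex $o$ of $H$, write $|v|=d(o,v)$ for the distance from $o$, and put
\[
c=|e(o)|+1,\qquad Z=\{v : d(e(o),e(v))>|v|-c\}.
\]
As $e$ does not increase distances, a geodesic from $o$ to a vertex of $Z$ lies
in $Z$. If $Z$ were infinite, K\"onig's lemma would give a ray $w_0,w_1,\dots$
in $Z$ with $|w_n|=n$. Then $e$, and hence $f$, would be finite-to-one on this
ray, and $F$ would contain a ray.

So there is $r$ such that $|v|\le r$ for all $v\in Z$. If $|v|>r$, then
$|e(v)|\le|e(o)|+|v|-c<|v|$. If $|v|\le r$, then $|e(v)|\le r+c$. Therefore $e$
maps the finite ball $B=\{v:|v|\le r+c\}$ into itself, and each vertex is sent
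into $B$ by some power of $e$. Thus every finite subgraph of $H$ maps to $B$.
By compactness $H\to B$, so $H\equiv B$.
\end{proof}

One point is left open. Theorems~\ref{thm:mc} and~\ref{thm:smc} characterize
all the pairs $(G,H)$, but for an arbitrary rayless $F$ we have no simple test
for whether $F^-$ is equivalent to a countable graph. This holds for continuum
many inequivalent $F$ (Corollary~\ref{cor:continuum}), and it can fail
(Proposition~\ref{prop:example}). In particular, Theorem~\ref{thm:core} is
false without the assumption that $H$ is a core.

Our last theorem settles the suggestion about antichains. It is false as it
stands, and it becomes true when ``finite graph'' is replaced by ``rayless
graph''.

\begin{theorem}\label{thm:antichain}
Every finite maximal antichain other than $\{K_\omega\}$ has a member that is
equivalent to a rayless graph. There are maximal antichains of size two in
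which neither member is equivalent to a finite graph.
\end{theorem}

\section{Proof of the main theorems}

Most of the graphs that we build have a common form. A graph $U$ with a partial
order $\preceq$ on its vertices is \emph{tree-ordered} if the predecessors of
each vertex form a finite chain and adjacent vertices are comparable. The
\emph{height} $\hgt(a)$ is the number of strict predecessors of $a$.

\begin{lemma}\label{lem:tree}
Let $U$ be a tree-ordered graph of any cardinality.
\begin{enumerate}
\item Every connected set of vertices of $U$ has a least element.
\item If $G$ is countable and every countable subgraph of $U$ maps to $G$,
then $U\to G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a$ have minimal height in the connected set $C$. Suppose that
$b,b'\in C$ are adjacent and $a\preceq b$. Either $b\preceq b'$, or $a$ and
$b'$ both lie in the chain below $b$. In both cases $a\preceq b'$. By induction
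along paths, $a$ is least in $C$.

(2) Call a map $\sigma$ from a finite subset of $U$ to $G$ \emph{good} if it
extends to a homomorphism $Y\to G$ for every countable $Y$ with
$\dom\sigma\subseteq Y\subseteq U$. The empty map is good. If $\sigma$ is good
and $a\notin\dom\sigma$, then $\sigma\cup\{(a,p)\}$ is good for some $p\in G$.
Otherwise each $p$ has a countable counterexample $Y_p$, and $\sigma$ does not
extend to $\dom\sigma\cup\{a\}\cup\bigcup_p Y_p$. By recursion on height, we
can therefore choose $h(a)$ so that the restriction of $h$ to $\{b:b\preceq
a\}$ is good. Each edge lies in one of these sets, so $h$ is a homomorphism.
\end{proof}

We now come to scrambling. In \cite{LMPSV} the tags are chosen against a
countable list of reductions. Here there may be continuum many maps to defeat.
However, a single vertex has only countably many possible images, so we can
prepare one tag for each sequence of earlier answers. The tags form a tree of
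attempts, a device familiar from set theory and model theory (see \cite{HV}).
The construction has to stop along every branch, and this makes the resulting
graph rayless.

\begin{lemma}\label{lem:scramble}
If $G$ and $H$ are countable and $H\nto G$, then there is a connected countable
rayless graph $F$ with $F\to H$ and $F\nto G$.
\end{lemma}

\begin{proof}
List the vertices of $H$ without repetition as $(v_i)_{i<N}$, where $1\le
N\le\omega$. A \emph{tag} of length $n$ is a homomorphism
$\sigma\colon\{v_i:i<n\}\to G$, where $n\le N$ is finite. We write
$|\sigma|=n$. There are countably many tags. Since $H\nto G$, every tag has
length less than $N$, and there is no infinite chain of tags under inclusion.

Let $R$ be the graph on the tags in which $\sigma$ and $\tau$ are adjacent iff
one extends the other and $v_{|\sigma|}v_{|\tau|}$ is an edge of $H$. We think
of $\sigma$ as a tagged copy of $v_{|\sigma|}$. The map $\sigma\mapsto
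v_{|\sigma|}$ shows that $R\to H$, and $R$ is tree-ordered by inclusion.

Suppose that $h\colon R\to G$ is a homomorphism. Put $\sigma_0=\emptyset$ and
\[
\sigma_{n+1}=\sigma_n\cup\{(v_n,h(\sigma_n))\}.
\]
If $\sigma_n$ is a tag, then so is $\sigma_{n+1}$. Indeed, if $i<n$ and
$v_iv_n$ is an edge, then $\sigma_i\sigma_n$ is an edge of $R$, and so
$h(\sigma_i)h(\sigma_n)$ is an edge of $G$. We obtain an infinite chain of
tags, which is impossible. Hence $R\nto G$.

Suppose that $\tau_0,\tau_1,\dots$ is a ray in $R$. By
Lemma~\ref{lem:tree}(1), the set $\{\tau_i:i\ge k\}$ has a least element
$\mu_k$. Then $\mu_0\subseteq\mu_1\subseteq\cdots$, and no tag occurs
infinitely often in this sequence. This is again an infinite chain. Hence $R$
is rayless.

Let $F$ be a component of $R$ that does not map to $G$.
\end{proof}

Next we construct $F^-$. For finite $F$, universal graphs are obtained by
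recording which pieces of $F$ can be attached to which tuples of vertices
\cite{CSS,HuN}. For infinite $F$ such records are too numerous, so we record
just one failing piece for each attempt.

Fix a connected countable graph $F$. For $u\in F$, let
\[
\Pre(u)=\{v\in F: e(v)=u\text{ for some endomorphism $e$ of $F$}\}.
\]
Let $A$ be a graph whose vertex set is a nonempty initial segment of $\N$, and
let $\pi\colon A\to F$ be a homomorphism. An \emph{attempt} for $(A,\pi)$ is a
homomorphism $s$ from an induced subgraph of $F$ to $A$ that has finite range
and satisfies $v\in\Pre(\pi(s(v)))$ for all $v\in\dom s$. If $s$ is nonempty,
let $\tp(s)$ be the set on which $s$ takes its largest value, and let $s'$ be
the restriction of $s$ to the rest of its domain.

\begin{definition}\label{def:minus}
A \emph{refutation} for $(A,\pi)$ is a function $\xi$, defined on a set of
attempts, such that:
\begin{itemize}
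\item $\xi(\emptyset)=F$;
\item a nonempty attempt $s$ belongs to $\dom\xi$ iff $s'\in\dom\xi$ and
$\tp(s)\subseteq\xi(s')$;
\item for each such $s$, the value $\xi(s)$ is a component of
$\xi(s')\setminus\tp(s)$.
\end{itemize}
For $n\in A$, the \emph{restriction} of $(A,\pi,\xi)$ to $\{0,\dots,n\}$ is
obtained by restricting $A$ and $\pi$ to this set, and $\xi$ to the attempts
with values in it. It is again a triple of the same kind.

The vertices of $F^-$ are the triples $a=(A_a,\pi_a,\xi_a)$ in which $A_a$ is
finite and $\xi_a$ is a refutation for $(A_a,\pi_a)$. We put $a\preceq b$ if
$a$ is a restriction of $b$, so that $\hgt(a)$ is the largest vertex of $A_a$.
The edges of $F^-$ are the pairs $a\prec b$ such that $\hgt(a)$ and $\hgt(b)$
are adjacent in $A_b$.
\end{definition}

By definition, $F^-$ is tree-ordered.

\begin{lemma}\label{lem:minus}
Let $F$ be a connected countable graph.
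\begin{enumerate}
\item $F^-\to F$.
\item If $X<F$ is countable, then $X\to F^-$.
\item If $F$ is rayless, then $F\nto F^-$.
\item If $\Pre(u)$ is finite for every $u\in F$, then $F^-$ is countable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $p(a)=\pi_a(\hgt(a))$ is a homomorphism.

(2) We may assume that the vertex set of $X$ is a nonempty initial segment of
$\N$. Fix $\pi\colon X\to F$. We define a refutation $\xi$ for $(X,\pi)$ by
recursion on the size of the range of $s$, so that for all $s\in\dom\xi$,
\begin{equation}\label{eq:inv}
s\text{ does not extend to a homomorphism }\dom s\cup\xi(s)\to X.
\end{equation}
For $s=\emptyset$ this says that $F\nto X$.

Let $s$ be a nonempty attempt with $s'\in\dom\xi$ and $\tp(s)\subseteq\xi(s')$.
Suppose that $s$ extends to a homomorphism on $\dom s\cup C$ for every
component $C$ of $\xi(s')\setminus\tp(s)$. (This includes the case in which
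there is no component.) No edge joins two such components. So the union of $s$
with one extension for each $C$ is a homomorphism on $\dom s'\cup\xi(s')$,
contradicting \eqref{eq:inv} for $s'$. Hence there is a component to which $s$
does not extend, and we let $\xi(s)$ be one.

Now send $n\in X$ to the restriction of $(X,\pi,\xi)$ to $\{0,\dots,n\}$. This
is a homomorphism $X\to F^-$.

(3) Suppose that $h\colon F\to F^-$ is a homomorphism. Then $e=p\circ h$ is an
endomorphism of $F$. We construct connected sets $C_k\subseteq F$, vertices
$a_k\in F^-$ and maps $s_k$, starting with $C_0=F$ and $s_0=\emptyset$. Given
$C_k$ and $s_k$, let $a_k$ be the least element of $h(C_k)$, which exists by
Lemma~\ref{lem:tree}(1). Put
\[
W_k=C_k\cap h^{-1}(a_k),\qquad
s_{k+1}=s_k\cup\bigl(W_k\times\{\hgt(a_k)\}\bigr),\qquad
C_{k+1}=\xi_{a_k}(s_{k+1}).
\]

We check by induction that $s_{k+1}\in\dom\xi_{a_k}$. If $k>0$, then
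$C_k\subseteq C_{k-1}\setminus W_{k-1}$, so $a_{k-1}\prec a_k$. Thus
$a_0\prec\dots\prec a_k$ and $\xi_{a_k}(s_k)=C_k$. If $v\in W_i$ and $w\in W_j$
are adjacent, where $i,j\le k$, then $a_i$ and $a_j$ are adjacent, so their
heights are adjacent in $A_{a_k}$. For $v\in W_i$ we also have
$\pi_{a_k}(s_{k+1}(v))=p(a_i)=e(v)$. Hence $s_{k+1}$ is an attempt for
$(A_{a_k},\pi_{a_k})$. Finally, $s_{k+1}'=s_k$ and
$\tp(s_{k+1})=W_k\subseteq C_k$. So $C_{k+1}$ is defined, and it is a component
of $C_k\setminus W_k$.

If $v\in C_k$, then $\hgt(h(v))\ge\hgt(a_k)\ge k$. Therefore the decreasing
sequence $(C_k)$ has empty intersection. Choose $w_k\in C_k$, and join $w_k$ to
$w_{k+1}$ by a path in $C_k$. Together these paths form an infinite walk that
visits each vertex finitely often. So $F$ has a ray.

(4) There are countably many pairs $(A,\pi)$ with $A$ finite. Each has only
finitely many attempts, since their domains lie in the finite set
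$\bigcup_{i\in A}\Pre(\pi(i))$. Once $\xi(s')$ is given, there are countably
many choices for $\xi(s)$. So each pair has countably many refutations.
\end{proof}

These lemmas give the first two main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:mc}]
$(1)\Rightarrow(2)$: Take $F$ from Lemma~\ref{lem:scramble}. Then $G<G+F\to H$,
so $H\equiv G+F$. Let $X$ be a countable subgraph of $F^-$. By
Lemma~\ref{lem:minus}(1) and (3), $X<F$. Since $F$ is connected and maps to
neither $G$ nor $X$, we have $G\to G+X<H$. Hence $X\to G$. By
Lemma~\ref{lem:tree}(2), $F^-\to G$.

$(2)\Rightarrow(1)$: We have $G<G+F$ because $F\nto G$. Let $X$ be countable
with $G\to X\to G+F$. If $F\to X$, then $X\equiv G+F$. Otherwise, each
component $C$ of $X$ satisfies $C\to G$ or $C<F$. In the second case $C\to
F^-\to G$, by Lemma~\ref{lem:minus}(2). Hence $X\equiv G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smc}]
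Lemma~\ref{lem:minus}(1)--(3) shows that (2) implies (1). Assume (1), and take
$F$ from Theorem~\ref{thm:mc}. As $F\to H$ and $F\nto G$, we cannot have $F<H$,
so $F\equiv H$. Then $G<F$, and hence $G\to F^-\to G$.
\end{proof}

For cores we use the rank of Schmidt \cite{Schmidt}; see also Halin
\cite{Halin}. Finite graphs have rank $0$. A graph $X$ has rank $\alpha>0$ if
it has no smaller rank and there is a finite set $K$ such that all components
of $X\setminus K$ have rank less than $\alpha$. We need three facts from these
papers. A graph has a rank iff it is rayless. The rank of a subgraph is at most
the rank of the graph. For an infinite rayless graph, one of the sets $K$ above
is contained in all the others.

This smallest set is the \emph{kernel} of $X$. We take the kernel of a finite
graph to be its whole vertex set. An injective endomorphism $e$ of a rayless
graph $X$ permutes its kernel $K$. This is clear if $X$ is finite. Otherwise
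$e^{-1}(K)$ is finite, and $e$ maps each component of $X\setminus e^{-1}(K)$
injectively into a component of $X\setminus K$. These components therefore have
smaller rank than $X$, and so $K\subseteq e^{-1}(K)$.

\begin{lemma}\label{lem:core}
If $F$ is a connected countable rayless core, then $\Pre(u)$ is finite for
every $u\in F$.
\end{lemma}

\begin{proof}
Fix $u$. Let $C_0=F$, and let $K_i$ be the kernel of $C_i$. If $u\notin K_i$,
let $C_{i+1}$ be the component of $C_i\setminus K_i$ that contains $u$. The
ranks decrease, so $u\in K_m$ for some $m$. Put $S_i=\bigcup_{j<i}K_j$, so that
$C_i$ is a component of $F\setminus S_i$ for $i\le m$. Let $E_i$ be the set of
endomorphisms of $F$ that fix $S_i$ pointwise.

Let $i\le m$ and $e\in E_i$. Since $e$ is injective, $e(C_i)$ avoids $S_i$, and
so it lies in a component of $F\setminus S_i$. This component is $C_i$.
Otherwise the map that agrees with $e$ on $C_i$ and with the identity elsewhere
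would be a non-injective endomorphism. Hence $e$ permutes $K_i$, and some
positive power of $e$ lies in $E_{i+1}$.

It follows that each endomorphism $e$ has a positive power that fixes $u$. As
$u$ was arbitrary, $e$ is a bijection, and on any two vertices $e^{-1}$ agrees
with a nonnegative power of $e$. Thus $e$ is an automorphism, and the $E_i$ are
groups. Since $E_{i+1}$ consists of the elements of $E_i$ that act trivially on
the finite set $K_i$, it has finite index in $E_i$. So the stabilizer of $u$,
which contains $E_{m+1}$, has finite index in $E_0$. The orbit of $u$ is
therefore finite, and this orbit is $\Pre(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
A homomorphism from a component $F$ of $H$ into $H$ extends by the identity to
an endomorphism of $H$. Hence $F$ is a core and $F\nto H\setminus F$.

Let $F$ be a rayless component and put $G_F=(H\setminus F)+F^-$. By
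Lemmas~\ref{lem:core} and~\ref{lem:minus}, the graph $G_F$ is countable, $F\nto
G_F$, and $G_F+F\equiv H$. By Theorem~\ref{thm:mc}, $H$ is a minimal cover of
$G_F$. Since $F$ is the only component of $H$ that does not map to $G_F$,
distinct components give inequivalent graphs.

Conversely, let $H$ be a minimal cover of $G$. By Theorem~\ref{thm:mc},
$H\equiv G+R$ for a connected rayless $R$ with $R\nto G$. Let $F$ be a
component of $H$ with $R\to F$. Then $F\nto G$, so $F\to R$. The composition
$F\to R\to F$ is injective, so $F$ maps injectively into $R$ and is rayless.
Each component of $G$ either maps to $H\setminus F$ or is strictly below $F$.
By Lemma~\ref{lem:minus}(2), $G\to G_F<H$, and so $G\equiv G_F$.
\end{proof}

For examples it is convenient to simulate labels on vertices. Let
$\Omega=\N\cup\{*\}$. Fix pairwise incomparable graphs $B_n$, for $n\in\Omega$,
that are finite, connected, triangle-free and not bipartite. They exist by
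Erd\H{o}s's theorem \cite{Erdos} on graphs of large girth and large chromatic
number: take a sequence along which the odd girth and the chromatic number both
increase strictly. For a vertex $y$ of a graph $Y$, let
\[
L_Y(y)=\{n\in\Omega: B_n\text{ maps into the neighborhood of }y\}.
\]

Let $T$ be a bipartite graph in which each vertex $t$ has a label
$\lambda(t)\subseteq\Omega$. Form $\widehat T$ by adding, for each $t$ and each
$n\in\lambda(t)$, a new copy of $B_n$ whose vertices are all joined to $t$.
Then:
\begin{itemize}
\item A homomorphism $h\colon T\to Y$ extends to $\widehat T$ iff
$\lambda(t)\subseteq L_Y(h(t))$ for all $t\in T$.
\item $L_{\widehat T}(t)=\lambda(t)$ for $t\in T$, and $L_{\widehat
T}(y)=\emptyset$ for $y\notin T$.
\end{itemize}
The first statement is immediate. For the second, the neighborhood of $t$
consists of its copies of the $B_n$ and some isolated vertices, while the
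neighborhood of a new vertex is a star.

\begin{corollary}\label{cor:continuum}
There are $2^{\aleph_0}$ pairwise inequivalent strong minimal covers.
\end{corollary}

\begin{proof}
For nonempty $D\subseteq\N$, let $F_D=\widehat T$, where $T$ is a single vertex
$t$ with label $D$. This graph is connected and rayless, and $F_D\to F_{D'}$
iff $D\subseteq D'$. An endomorphism of $F_D$ fixes $t$, and hence maps each
copy of a $B_n$ into itself. So $F_D^-$ is countable by
Lemma~\ref{lem:minus}(4), and Theorem~\ref{thm:smc} applies.
\end{proof}

The counting argument shows that some rayless graphs give no gap. The countably
many witnesses are now the vertices of the lower graph.

\begin{proposition}\label{prop:example}
There is a connected countable rayless graph that is not a minimal cover.
\end{proposition}

\begin{proof}
Fix $\theta\colon\N\to\N$ such that every number has infinitely many preimages,
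and put $M_{k,j}=\{n:\theta^k(n)=j\}$. For each $k$, these sets are nonempty
and partition $\N$. We have $M_{0,j}=\{j\}$ and $M_{k,j}\subseteq
M_{k+1,\theta(j)}$.

Let $T$ be the following tree. The root $r$ has empty label. Its children
$c_k$, for $k\in\N$, have label $\{*\}$. Each $c_k$ has children $z_{k,j}$, for
$j\in\N$, and $z_{k,j}$ has label $M_{k,j}$. The graph $F=\widehat T$ is
connected and rayless. Given a countable $G<F$, we find a countable $X<F$ with
$X\nto G$. Since $F$ is connected, this gives $G<G+X<F$.

Let $J=\theta^{-1}(0)$. For each $k$, a vertex $p$ of $G$ determines the set
\[
E_k(p)=\{j\in J: M_{k,j}\subseteq L_G(p)\}.
\]
As $G$ is countable and $J$ is infinite, we can choose $D_k\subseteq J$
different from $E_k(p)$ for all $p\in G$. Let $X=\widehat{T'}$, where the
labeled bipartite graph $T'$ consists of:
\begin{itemize}
\item a vertex $x$ with empty label;
\item for each $k$, a vertex $w_k$ with label $\bigcup_{j\in D_k}M_{k,j}$;
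\item for each $k$ and $j\in J\setminus D_k$, a vertex $y_{k,j}$ with label
$\{*\}$, adjacent to $x$ and to $w_k$;
\item for each such $k,j$ and each $i\in\N\setminus\{j\}$, a leaf
$\ell_{k,j,i}$ with label $M_{k,i}$, adjacent to $y_{k,j}$.
\end{itemize}
The assignment
\[
x\mapsto r,\qquad y_{k,j}\mapsto c_{k+1},\qquad w_k\mapsto z_{k+1,0},\qquad
\ell_{k,j,i}\mapsto z_{k+1,\theta(i)}
\]
extends to a homomorphism $X\to F$. A homomorphism $F\to X$ would send $c_0$ to
some $y_{k,j}$. But for $n\in M_{k,j}$, no neighbor $y$ of $y_{k,j}$ has $n\in
L_X(y)$, so $z_{0,n}$ would have no possible image. Hence $X<F$.

Suppose that $h\colon X\to G$ is a homomorphism. Then $D_k\subseteq
E_k(h(w_k))$, and the inclusion is proper by the choice of $D_k$. Pick $j_k$ in
the difference. The assignment
\[
r\mapsto h(x),\quad c_k\mapsto h(y_{k,j_k}),\quad z_{k,j_k}\mapsto h(w_k),\quad
z_{k,i}\mapsto h(\ell_{k,j_k,i})\ \ (i\ne j_k)
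\]
extends to a homomorphism $F\to G$, a contradiction.
\end{proof}

It remains to treat antichains. We need one lemma for each half of
Theorem~\ref{thm:antichain}.

\begin{lemma}\label{lem:shift}
For each $m\ge1$ there is a countable graph $S_m$ that has no odd cycle of
length less than $2m+1$ and maps to no rayless graph.
\end{lemma}

\begin{proof}
Let $S_m$ be the shift graph. Its vertices are the increasing $m$-tuples of
natural numbers, and $(x_0,\dots,x_{m-1})$ is joined to $(x_1,\dots,x_m)$
whenever $x_0<\dots<x_m$. That it has no odd cycle of length less than $2m+1$
is due to Erd\H{o}s and Hajnal \cite{EH}.

Let $h\colon S_m\to Y$ be a homomorphism. By the canonical Ramsey theorem
\cite{ER}, there are an infinite set $\{x_0<x_1<\cdots\}$ and a set $I$ of
coordinates such that two increasing $m$-tuples from this set have the same
image under $h$ iff they agree on $I$. The tuples $t_n=(x_n,\dots,x_{n+m-1})$
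form a ray, and any two of them differ in every coordinate. Since $h(t_0)\ne
h(t_1)$, the set $I$ is nonempty. So $h$ is injective on this ray, and $Y$ has
a ray.
\end{proof}

For a countable ordinal $\alpha$, define $Q_\alpha$ recursively as the disjoint
union of the $Q_\beta$ for $\beta<\alpha$, together with an \emph{apex} that is
joined to all other vertices. Thus $Q_0$ is a single vertex. By induction, each
$Q_\alpha$ is connected, countable and rayless. The next proof uses ordinal
ranks of finite cliques, a tool that goes back at least to \cite{KS} and is
also used in \cite{NS}.

\begin{lemma}\label{lem:dual}
Each $Q_\alpha$ has a dual $D_\alpha$.
\end{lemma}

\begin{proof}
An \emph{$\alpha$-ranking} of a graph $X$ assigns an ordinal $\rho(K)<\alpha$
to each nonempty finite clique $K$, so that $K\subsetneq K'$ implies
$\rho(K')<\rho(K)$. We claim that $X$ has an $\alpha$-ranking iff $Q_\alpha\nto
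X$.

Suppose that $Q_\alpha\nto X$. Let $N(K)$ be the set of common neighbors of
$K$, with $N(\emptyset)=X$. If $Q_\beta\nto N(K)$ and $x\in N(K)$, then
$Q_\gamma\nto N(K\cup\{x\})$ for some $\gamma<\beta$. So we obtain an
$\alpha$-ranking by letting $\rho(K)$ be the least $\beta$ with $Q_\beta\nto
N(K)$.

Suppose instead that $X$ has both an $\alpha$-ranking $\rho$ and a homomorphism
from $Q_\alpha$. Let $\beta_0=\alpha$. Given a copy of $Q_{\beta_n}$ in
$Q_\alpha$, let $x_n$ be the image of its apex, put
$\beta_{n+1}=\rho(\{x_0,\dots,x_n\})$, and pass to its summand
$Q_{\beta_{n+1}}$. The $x_n$ form a clique, so $\beta_{n+1}<\beta_n$ at each
step. This infinite descent proves the claim.

The vertices of $D_\alpha$ are the pairs $(A,\rho)$, where $A$ is a graph on a
set $\{0,\dots,n\}$ and $\rho$ is an $\alpha$-ranking of $A$. Order them by
restriction to initial segments, and join $a\prec b$ when $\hgt(a)$ and
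$\hgt(b)$ are adjacent in the graph of $b$. This graph is countable. A
countable graph with an $\alpha$-ranking maps to $D_\alpha$: enumerate its
vertices, and send each to the initial segment that it ends.

A nonempty finite clique of $D_\alpha$ is a chain. If $(A,\rho)$ is its largest
element, then the heights of its members form a clique $K$ of $A$, and we give
it the value $\rho(K)$. Any extension of $(A,\rho)$ yields the same value, so
this is an $\alpha$-ranking of $D_\alpha$. Hence $Q_\alpha\nto D_\alpha$, and
$D_\alpha$ is a dual of $Q_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:antichain}]
Let $\{G_1,\dots,G_t\}$ be a maximal antichain other than $\{K_\omega\}$. Since
$K_\omega$ is the top element, it maps to no $G_i$. By
Lemma~\ref{lem:scramble}, for each $i$ there is a countable rayless graph that
does not map to $G_i$. The disjoint union of these graphs is below no member of
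the antichain, so it is above some member $G_k$. Thus $G_k$ maps to a rayless
graph. We show that it is equivalent to one, and we may assume that it has an
edge.

For each $i\ne k$, Lemma~\ref{lem:scramble} gives a countable rayless $R_i$
with $R_i\to G_k$ and $R_i\nto G_i$. Let $R$ be the disjoint union of these
graphs and a single edge. Then $R$ is rayless and $R\to G_k$.

Suppose that $G_k\nto R$. Then no member of the antichain maps to $R$, so each
$G_i$ has a component $C_i$ with $C_i\nto R$. As $R$ has an edge, each $C_i$
has an odd cycle. Choose $m$ so that these $t$ cycles all have length less than
$2m+1$, and let $X=R+S_m$. No $C_i$ maps to $X$, so $X$ is above no member. For
$i\ne k$, we have $X\nto G_i$ because $R_i\nto G_i$. Finally, $X\nto G_k$ by
Lemma~\ref{lem:shift}, because $G_k$ maps to a rayless graph. This contradicts
maximality. Hence $G_k\equiv R$.

For the second statement, let $\omega\le\alpha<\omega_1$. Every countable graph
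is above $Q_\alpha$ or below $D_\alpha$, and $Q_\alpha\nto D_\alpha$. The graph
$Q_\alpha$ contains cliques of every finite size. So it maps neither to the
triangle-free graph $S_2$ nor to a finite clique, and all these graphs map to
$D_\alpha$. Since $Q_\alpha$ is rayless, Lemma~\ref{lem:shift} gives
$D_\alpha\nto Q_\alpha$. Thus $\{Q_\alpha,D_\alpha\}$ is a maximal antichain.
Both members contain cliques of every finite size, so neither is equivalent
to a finite graph.
\end{proof}

For $t=1$, the graph $R$ above is a single edge, and we recover the partnership
theorem of \cite{NS}. Lemma~\ref{lem:dual} also shows that gaps occur
arbitrarily high in the order.

\begin{corollary}
If $G$ is countable and has no infinite clique, then there is a gap above $G$.
\end{corollary}

\begin{proof}
The finite cliques of $G$ form a countable well-founded order under reverse
inclusion. So $G$ has an $\alpha$-ranking for some countable $\alpha$, and
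$G\to D_\alpha$. Since every countable graph is above $Q_\alpha$ or below
$D_\alpha$, the pair $(D_\alpha,D_\alpha+Q_\alpha)$ is a gap.
\end{proof}

\end{document}
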